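\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\bG}{\mathbf G}
\newcommand{\Cc}{\mathfrak G}
\newcommand{\Calg}{\mathfrak G_{\rm alg}}
\newcommand{\Cpro}{\mathfrak G_{\rm pro}}

\title[Faithful actions on DGA's under finiteness conditions]{Faithful actions on Differential Graded Algebras, with and without finiteness conditions}
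\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, over any field, the pairs of groups that act faithfully on the same differential graded algebras, on the same ones of finite type, or on the same finite-dimensional ones. To do so we prove that every linear algebraic group is the automorphism group of a finite-dimensional minimal Sullivan algebra, and that every countable inverse limit of such groups is the automorphism group of one of finite type. This also determines the groups of self-homotopy equivalences of elliptic spaces and of simply connected rational spaces of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Two groups can be compared by listing the objects of a category on which each of them acts faithfully. Costoya and Viruel \cite{CV} did so for commutative differential graded algebras (DGA's) over $\Q$. They proved that two groups with the same list are isomorphic, provided that both are co-Hopfian, both are automorphism groups of connected locally finite graphs, and all their abelian normal subgroups are torsion. For infinite groups their test algebras are not of finite type, so they lie outside the range in which DGA's model spaces. This suggests the following question.

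\begin{question}\label{q}
What exactly do faithful actions on DGA's remember of a group? What do they remember when the algebras are of finite type, or finite-dimensional?
\end{question}

Without finiteness conditions much is known. Costoya, M\'endez and Viruel \cite[Theorem 1.3]{CMV} showed that every group is the automorphism group of a DGA. It follows at once that two groups act faithfully on the same DGA's over $\Q$ if and only if each embeds in the other. They also treated co-Hopfian groups by means of coalgebras \cite{CMV2}. Recently Bai, Liu and Yang \cite{BLY}, correcting an argument of Benkhalifa, realized every group as the group $\E(X)$ of self-homotopy equivalences of a simply connected space. These constructions again leave finite type when the group is infinite. Under finiteness conditions, the closest results we know realize, as groups $\E(X)$, the finite groups \cite{CV1} and the orthogonal groups of certain families of forms \cite{CV2}. Earlier, Sullivan \cite[Theorem 10.3]{Su} realized arithmetic groups up to commensurability.

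In this paper we answer all parts of Question \ref{q}. We work over an arbitrary field $k$. A DGA is non-negatively graded and graded commutative, and it is of \emph{finite type} if it is finite-dimensional in each degree. We write $G\le K$ when $G$ embeds in $K$. Let $\Calg$ be the class of groups of $k$-points of linear algebraic groups, and $\Cpro$ the class of groups of $k$-points of countable inverse limits of linear algebraic groups (Definition \ref{def:C}). Our test objects are the \emph{sparse} algebras of Definition \ref{def:sparse}, which are simply connected minimal Sullivan algebras with only odd generators. Our main result is the following.

\begin{theorem}\label{main}
Let $(\A,\Cc)$ be one of the following pairs:
\begin{itemize}
\item[(a)] the finite-dimensional DGA's and the class $\Calg$;
\item[(b)] the DGA's of finite type and the class $\Cpro$;
\item[(c)] all DGA's and all groups.
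\end{itemize}
For arbitrary groups $G$ and $H$, the following are equivalent:
\begin{itemize}
\item[i)] For every $K$ in $\Cc$, $G\le K$ if and only if $H\le K$.
\item[ii)] For every $(A,d)$ in $\A$, $G\le\Aut(A,d)$ if and only if $H\le\Aut(A,d)$.
\item[iii)] Condition {\rm ii)} holds for the sparse algebras in $\A$.
\end{itemize}
If $G$ and $H$ lie in $\Cc$, these conditions hold if and only if $G\le H$ and $H\le G$. If moreover one of the two groups is co-Hopfian, they hold if and only if $G\cong H$.
\end{theorem}

It rests on an exact description of the automorphism groups.

\begin{theorem}\label{real}
In each of the three cases, $\Cc$ is precisely the class of groups isomorphic to $\Aut(A,d)$ for some $(A,d)$ in $\A$. Moreover, $(A,d)$ can be chosen sparse and as highly connected as desired.
\end{theorem}

The new content lies in cases (a) and (b). As explained above, the essential part of (c) over $\Q$ follows from \cite{CMV}; here it comes from the same construction as (a). Cases (a) and (b) solve Kahn's realizability problem for two basic classes of rational spaces.

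\begin{corollary}\label{spaces}
Let $k=\Q$, and let $X$ range over simply connected rational spaces. The groups $\E(X)$ with $X$ elliptic are exactly those in $\Calg$. The groups $\E(X)$ with $X$ of finite type are exactly those in $\Cpro$, and the finitely generated ones among them are exactly the finitely generated virtually abelian groups.
\end{corollary}

Mutual embedding cannot be replaced by isomorphism in Theorem \ref{main}, as the free groups of ranks two and three show. However, one more piece of information about the actions determines \emph{every} group. For $m\ge1$, let $Q^m(A)=A^m/\sum_{0<i<m}A^iA^{m-i}$ be the space of indecomposables of degree $m$.

\begin{theorem}\label{all}
For arbitrary groups $G$ and $H$, the following are equivalent:
\begin{itemize}
\item[i)] $G\cong H$.
\item[ii)] For every DGA $(A,d)$ and every $m\ge1$, the group $G$ has a faithful action on $(A,d)$ making $Q^m(A)$ a cyclic module if and only if $H$ has one.
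\end{itemize}
\end{theorem}

Section \ref{sec:C} describes the classes of groups by linear algebra and gives examples. Section \ref{sec:DGA} constructs the algebras. The results above are proved in Section \ref{sec:main}.

\section{The classes $\Calg$ and $\Cpro$ of groups}\label{sec:C}

We refer to \cite{Wa} for affine group schemes.

\begin{definition}\label{def:C}
A group is in $\Calg$ if it is isomorphic to $\bG(k)$ for an affine group scheme $\bG$ whose coordinate ring $k[\bG]$ is a finitely generated algebra. It is in $\Cpro$ if we only require $k[\bG]$ to have at most countable dimension. Equivalently, $\bG$ is the inverse limit of a sequence of linear algebraic groups.
\end{definition}

The role played by graphs in \cite{CV} will be played by the following objects.

\begin{definition}
A \emph{tensor structure} $\T=(V,e,(W_j)_{j\in J})$ consists of a vector space $V$, a non-zero vector $e\in V$ and subspaces $W_j\subset V\otimes V$. We put
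$$\Aut(\T)=\{g\in\GL(V): ge=e,\ (g\otimes g)W_j=W_j\text{ for all }j\}.$$
We call $\T$ \emph{finitely defined} if $J$ is finite. We call $\T$ \emph{filtered} if $J=\{1,2,\dots\}$ and $V$ is the union of finite-dimensional $\Aut(\T)$-invariant subspaces $ke=F_0\subset F_1\subset\cdots$ with $W_j\subset F_{j-1}\otimes F_j$.
\end{definition}

The description of algebraic groups as stabilizers goes back to Chevalley; see \cite{GP,Mi} for sharper versions with a single tensor. Part (c) below is a variant of the Cayley diagram construction. We give proofs in the form that we need.

\begin{proposition}\label{tensor}
A group $G$ is isomorphic to $\Aut(\T)$, where $\T$ can be chosen as follows:
\begin{itemize}
\item[(a)] if $G\in\Calg$, finitely defined and with $\dim V<\infty$;
\item[(b)] if $G\in\Cpro$, filtered;
\item[(c)] for any $G$, finitely defined and with $W_1$ the regular representation $kG$.
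\end{itemize}
\end{proposition}

\begin{proof}
For (a) and (b), let $G=\bG(k)$ and $O=k[\bG]$, with coproduct $\Delta$ and counit $\varepsilon$. A point $x\colon O\to k$ acts on $O$ by the right translation $(1\otimes x)\Delta$. This identifies $G$ with the group of algebra automorphisms $g$ of $O$ such that
\begin{equation}\label{comod}
\Delta g=(1\otimes g)\Delta .
\end{equation}
Indeed, applying $1\otimes\varepsilon$ to \eqref{comod} gives $g=(1\otimes\varepsilon g)\Delta$.

Recall that $O$ is the union of its finite-dimensional subcoalgebras, and that a product of subcoalgebras is a subcoalgebra. Let $e$ be a new symbol. For finite-dimensional subcoalgebras $C,C'$ and $\lambda$ in a fixed basis of $C^*$, consider the following subspaces of $(ke\oplus O)^{\otimes2}$:
\begin{align*}
W(C)&=C\otimes e,\\
W(C,\lambda)&=\{c\otimes e+e\otimes(\lambda\otimes1)\Delta c: c\in C\},\\
W(C,C')&=\spn\{c\otimes c'+cc'\otimes e: c\in C,\ c'\in C'\}.
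\end{align*}
Right translations, extended so as to fix $e$, preserve all of them. Conversely, let $g$ be a linear automorphism fixing $e$. If $g$ preserves $W(C)$, then $gC=C$. If it also preserves every $W(C,\lambda)$, then \eqref{comod} holds on $C$. If it maps $C$, $C'$ and $CC'$ into $O$ and preserves $W(C,C')$, then $g(cc')=g(c)g(c')$ for $c\in C$ and $c'\in C'$.

(b) Write $O$ as the union of finite-dimensional subcoalgebras $C_1\subset C_2\subset\cdots$. Take $V=ke\oplus O$ with all the subspaces $W(C_i)$, $W(C_i,\lambda)$ and $W(C_i,C_i)$. By the above, $\Aut(\T)=G$. Put $F_j=ke\oplus C_j$ for $j\geq1$, and list the subspaces as $W_1,W_2,\dots$, inserting zero subspaces so that $W_j\subset F_{j-1}\otimes F_j$.

(a) Choose a finite-dimensional subcoalgebra $C$ that contains $1$ and generates $O$. Choose $s\ge2$ such that the kernel of $\Sym(C)\to O$ is generated in degrees at most $s$. Take $V=ke\oplus C^s$, where $C^s$ is spanned by the products of $s$ elements of $C$, with the subspaces $W(C)$, $W(C^s)$, $W(C,\lambda)$ and $W(C,C^{s-1})$. Then $G\subset\Aut(\T)$.

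Let $g\in\Aut(\T)$. Taking $c=g^{-1}(1)$ and $c'=1$ in $g(cc')=g(c)g(c')$ gives $g(1)=1$. By induction, $g(c_1\cdots c_i)=g(c_1)\cdots g(c_i)$ for $i\le s$ and $c_1,\dots,c_i\in C$. The same holds for $g^{-1}$. Hence the automorphism of $\Sym(C)$ defined by $g|_C$ descends to an automorphism of $O$ that agrees with $g$ on $C^s$. It satisfies \eqref{comod} on $C$, and so on all of $O$. Thus $g\in G$.

(c) Let $P=\{p_h:h\in G\}$ be a second copy of the set $G$, with a well-ordering. Let $V$ have basis $\{e\}\sqcup G\sqcup P$, and put
\begin{gather*}
W_1=kG\otimes e,\qquad W_2=kP\otimes e,\\
W_3=\spn\{x\otimes x+x\otimes e:x\in G\sqcup P\},\qquad W_4=\spn\{p\otimes p':p<p'\},\\
W_5=\spn\{g\otimes p_h+gh\otimes e:g,h\in G\}.
\end{gather*}
Left translations of $G$, extended by the identity on $e$ and $P$, are automorphisms of $\T$. Conversely, any $\phi\in\Aut(\T)$ preserves $kG$ and $kP$. For $x\in G\sqcup P$, write $\phi(x)=\sum c_yy$. Invariance of $W_3$ gives $c_y^2=c_y$, and $c_yc_{y'}=0$ for $y\ne y'$. So $\phi$ permutes $G$ and permutes $P$. By $W_4$ it preserves the well-ordering, so it is the identity on $P$. By $W_5$ we get $\phi(gh)=\phi(g)h$, so $\phi$ is a left translation.
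\end{proof}

In the following examples $k=\Q$.

\begin{example}[Finite groups and unipotent groups are in $\Calg$]
Finite groups give constant group schemes. If $\mathbf U$ is a non-trivial unipotent algebraic group, then $\mathbf U(\Q)$ is co-Hopfian. Indeed, by the Mal'cev correspondence, an injective endomorphism comes from an injective endomorphism of a finite-dimensional Lie algebra. Its centre is non-trivial and torsion-free, so it is not covered by the theorem of \cite{CV} quoted above.
\end{example}

\begin{example}[Second countable profinite groups are in $\Cpro$]
Such a group is the inverse limit of a sequence of finite groups.
\end{example}

\begin{example}[Finitely generated virtually abelian groups are in $\Cpro$]\label{ex:va}
We start with $\Z$. Let $K_m=\Q(2^{1/m})\subset\mathbb R$. For a commutative $\Q$-algebra $R$, put
$$\mathbf T(R)=\Big\{(y_m)\in\prod_{m\ge1}(K_m\otimes R)^\times: y_{lm}^{\,l}=y_m\text{ for all }l,m\Big\}.$$
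This is a closed subgroup of a countable product of tori. At a rational point, $y_m=y_{2m}^2>0$, so $y_m$ is the positive $m$-th root of $y_1\in\Q$. An odd prime $p$ is unramified in $K_m$ when $p\nmid m$. Hence every such $m$ divides the $p$-adic valuation of $y_1$, which must therefore vanish. So $y_1$ is a power of $2$. All powers of $2$ occur, and thus $\mathbf T(\Q)\cong\Z$.

A finitely generated virtually abelian group is an extension of a finite group $F$ by some $\Z^r$. It is given by an action $F\to\GL_r(\Z)$ and a cocycle with values in $\Z^r=\mathbf T^r(\Q)$. The same formulas make $\mathbf T^r\times F$ a group scheme, whose rational points form the given group.
\end{example}

\begin{example}[No other finitely generated group is in $\Cpro$]\label{ex:nva}
Suppose that $G=\bG(\Q)$ is finitely generated. Write $\bG=\varprojlim\bG_j$, with $\bG_j$ linear algebraic and with surjective transition maps. Then $G$ is the inverse limit of its images in the groups $\bG_j(\Q)$. Since $G$ is countable, only finitely many of the surjections between consecutive images have a non-trivial kernel. So $G$ embeds in some $\bG_j(\Q)$, and hence in some $\GL_s(\Z[1/m])$.

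This has two consequences. First, $G$ is residually finite, so it does not contain $\Q$. Second, its abelian subgroups have finite rank. Indeed, such a subgroup consists of units of a commutative ring that is finitely generated as a $\Z[1/m]$-module, and the $S$-unit theorem applies modulo the nilradical.

Let $D_j$ be the derived group of the identity component of $\bG_j$. Its radical is unipotent, and $D_{j+1}\to D_j$ is surjective and maps radical onto radical. If some radical were non-trivial, we could lift a non-zero element of its Lie algebra through the tower and exponentiate. This would embed $\Q$ in $G$. So all the $D_j$ are semisimple.

Suppose that $D_j\ne1$, and let $S$ be its simply connected cover. Surjections of semisimple Lie algebras split canonically, so $S\to D_j$ lifts to compatible maps $S\to D_i$ for $i\ge j$. We get a homomorphism $S(\Q)\to G$ with finite kernel. But $S$ contains a non-trivial torus, and the rational points of such a torus have infinite rank: each prime that splits completely in its splitting field contributes an independent element. This is a contradiction. Hence all the $D_j$ are trivial, and $G$ is virtually abelian.
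\end{example}

\section{From automorphisms of tensor structures to automorphisms of DGA's}\label{sec:DGA}

We follow the general plan of \cite{CV1,CV}, which builds on \cite{AL}: the structure is attached to a rigid algebra, whose rigidity comes from a differential mixing different word lengths. The difference is that we use no polynomial generators. This makes the algebras finite-dimensional, and it allows us to stack infinitely many of them. We write $\Lambda U$ for the exterior algebra on $U$.

\begin{definition}\label{def:sparse}
A DGA $(\Lambda U,d)$ is \emph{sparse} if $U$ is concentrated in odd degrees $\ge3$, and $(\Lambda^{\ge2}U)^m=0$ whenever $U^m\ne0$. The non-zero spaces $U^m$ are its \emph{blocks}. A block is \emph{closed} if $d$ vanishes on it.
\end{definition}

By parity $dU\subset\Lambda^{\ge2}U$, so a sparse algebra is a simply connected minimal Sullivan algebra. An automorphism $f$ preserves every block $Z$, and therefore also $d(Z)$. In all the algebras below, $d$ is injective on each block that is not closed. By induction on the degree, $f$ is then determined by its restriction to the closed blocks.

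\begin{theorem}\label{finite}
Let $\T=(V,e,W_1,\dots,W_r)$ be a finitely defined tensor structure, and let $n\ge r+5$. There is a $32n$-connected sparse algebra $(A,d)$ with $\Aut(A,d)\cong\Aut(\T)$, in which each non-zero $W_j$ occurs equivariantly as a block. If $\dim V<\infty$, then $A$ is finite-dimensional.
\end{theorem}

\begin{proof}
We say that a generator of degree $2w+1$ has \emph{weight} $w$. The closed generators are:
\begin{itemize}
\item elements $u_i$ of weight $16n+i$, for $i\in\{0,1,2,4,8,16,17,18,20,24\}$;
\item a copy $V_i=\{v_i:v\in V\}$ of $V$ of weight $16i$, for $n+2\le i\le 2n-1$.
\end{itemize}
In particular, $e_i$ is the copy of $e$ in $V_i$. The remaining generators are:
$$
\begin{array}{lll}
\text{generator}&\text{weight}&\text{differential}\\ \hline
y_1&16(2n+1)&u_0u_{16}\\
s_1&32n+17&u_0u_{17}+u_1u_{16}\\
s_i,\ i=2,4,8&32n+16+i&u_0u_{16+i}+u_iu_{16}+u_{i/2}u_{16+i/2}\\
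t_1&16(2n+2)&u_0e_{n+2}+u_8u_{24}\\
Z_i\cong V&16(n+i+1)&v\mapsto u_0v_{i+1}+u_{16}v_i\\
t_2&16(3n)&u_{16}e_{2n-1}+e_{n+2}e_{2n-2}\\
y_2&16(3n+1)&u_0y_1\\
t_3&16(3n+2)&u_{16}y_1+e_{n+3}e_{2n-1}\\
Y_j\cong W_j&16(3n+2+j)&\sum v\otimes v'\mapsto\sum v_{n+3+j}\,v'_{2n-1}\\
t_4&16(4n+1)&u_0y_2+u_1u_2u_4u_8
\end{array}
$$
Here $n+2\le i\le2n-2$ for $Z_i$, and $1\le j\le r$. In the quadratic terms the weights add up correctly, and both terms of $dt_4$ have degree $128n+34$. We have $d^2=0$ because $u_0^2=u_{16}^2=0$. The listed generators and spaces have pairwise distinct weights. Since $n+3+r<2n-1$, the differential is injective on each space in the table.

\smallskip
\emph{The algebra is sparse.} Every weight lies between $16n$ and $64n+16$, and is congruent modulo $16$ to one of $0,1,2,4,8$. Every weight larger than $32n+24$ is divisible by $16$. A product of an even number of generators has even degree. A product of five or more has degree at least $160n+5$, which exceeds $|t_4|=128n+33$.

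A product of three generators, of weights $w_1,w_2,w_3$, has degree $2w+1$ with $w=w_1+w_2+w_3+1>48n$. If $w$ were the weight of a generator, we would have $w_1+w_2+w_3\equiv15\pmod{16}$. But a sum of three numbers from $\{0,1,2,4,8\}$ is at most $24$, and it is not $15$, which has four non-zero binary digits.

\smallskip
\emph{The automorphisms.} Let $f\in\Aut(A,d)$. Then $f(u_i)=\lambda_iu_i$ with $\lambda_i\in k^\times$, and $f$ acts on $V_i$ by some $g_i\in\GL(V)$. Put
$$\alpha=\lambda_0,\qquad\beta=\lambda_{16}/\lambda_0,\qquad\gamma=\lambda_1/\lambda_0,\qquad g=g_{n+2}.$$
From $dy_1$ and $dy_2$ we get $f(y_1)=\alpha^2\beta y_1$ and $f(y_2)=\alpha^3\beta y_2$. We now use the fact that $f$ preserves the image under $d$ of each block.
\begin{itemize}
\item The blocks $s_1,s_2,s_4,s_8$ give, successively, $\lambda_i=\alpha\gamma^i$ and $\lambda_{16+i}=\alpha\beta\gamma^i$ for $i=1,2,4,8$.
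\item The block $Z_i$ gives $g_{i+1}=\beta g_i$. Hence $g_i=\beta^{i-n-2}g$.
\item The block $t_1$ gives $ge=\eta e$, with $\eta=\alpha\beta\gamma^{16}$.
\item The block $t_2$ gives $\alpha\eta\beta^{n-2}=\eta^2\beta^{n-4}$. Hence $\eta=\alpha\beta^2$, and so $\beta=\gamma^{16}$.
\item The block $t_4$ gives $\alpha^4\beta=\alpha^4\gamma^{15}$. Hence $\gamma=\beta=1$ and $\eta=\alpha$.
\item The block $t_3$ now gives $\alpha^3=\alpha^2$, so $\alpha=1$.
\end{itemize}
Thus $f$ fixes every $u_i$, it acts by $g$ on every $V_i$, and $ge=e$. Finally, $Y_j$ gives $(g\otimes g)W_j=W_j$. So $f\mapsto g$ is an injective homomorphism $\Aut(A,d)\to\Aut(\T)$.

It is also surjective. Given $g\in\Aut(\T)$, let it act by $g$ on the $V_i$ and $Z_i$, by $g\otimes g$ on the $Y_j$, and trivially on the other generators. This action commutes with $d$.
\end{proof}

A filtered structure needs infinitely many blocks, and products of the lower generators must avoid the degrees of the higher ones. We achieve this with auxiliary generators of very large degree. These bring unwanted scalar automorphisms, each of which is removed at a later stage.

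\begin{theorem}\label{tower}
Let $\T$ be a filtered tensor structure and let $n\geq5$. There is a $32n$-connected sparse algebra $(A,d)$ of finite type with $\Aut(A,d)\cong\Aut(\T)$.
\end{theorem}

\begin{proof}
We construct $A$ as an increasing union of finite-dimensional sparse algebras. Call a closed block of degree $m$ in such an algebra $B$ \emph{isolated} if $B^{m-1}=0$.

We start with the algebra $B_0$ given by Theorem \ref{finite} for $V=k$ and $r=0$. It has no non-trivial automorphisms. Its generators $a=u_0$ and $a'=u_1$ are isolated, and $|a'|=|a|+2$. We regard $ka$ as a copy of $F_0=ke$, with $e_0=a$.

We extend the current algebra $B$ by steps of two kinds. In both, each new block is given a positive \emph{height} $h$ and an odd \emph{offset} $o$, and is placed in degree $Nh+o$ for a large even integer $N$. An old generator has height $0$, and its offset is its degree. Heights and offsets add under multiplication. The extended algebra is finite-dimensional, so the offsets of its monomials are bounded independently of $N$.

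For $N$ large, the extension therefore agrees with $B$ up to the top degree of $B$, and the conditions on the old blocks persist. Also, two monomials whose degrees differ by at most one have the same height. So it suffices to check the following for each new block, of height $h$ and offset $o$:
\begin{itemize}
\item[$(*)$] The only monomials of height $h$ and offset $o$ are the elements of the block. If the block is closed, no monomial has height $h$ and offset $o-1$.
\end{itemize}
Then the extension is sparse and all the new closed blocks are isolated. Below, $b$ denotes a non-zero monomial of $B$, possibly $1$.

\smallskip
\emph{Step I: adding $F_j$ and $W_j$.} Suppose that $B$ contains a copy $\{v_{j-1}\}$ of $F_{j-1}$ as an isolated block of degree $m$. We add:
$$
\begin{array}{llll}
\text{block}&\text{height}&\text{offset}&\text{differential}\\ \hline
\{v_j\}\cong F_j&2&1&0\\
Y_j\cong W_j&2&m&\sum v\otimes v'\mapsto\sum v_{j-1}v'_j\\
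x'&3&1&0\\
x&5&2-m&0\\
Z_j\cong F_{j-1}&5&1&v\mapsto xv_{j-1}+x'v_j
\end{array}
$$
The monomials of height $2$ are the $v_jb$ and the $yb$ with $y\in Y_j$, of offsets $1+|b|$ and $m+|b|$. Those of height $3$ are the $x'b$. Those of height $5$ are the $xb$, of offset $2-m+|b|$, the $zb$ with $z\in Z_j$, of offset $1+|b|$, and products of $x'$ with a monomial of height $2$, of offset at least $2$. Condition $(*)$ could therefore fail only with $|b|=m-1$, and $B^{m-1}=0$. We call $x$ and $x'$ \emph{auxiliary}.

\smallskip
\emph{Step II: fixing an auxiliary generator $c$.} Write $|c|=|a|+2(\ell-1)$. Then $\ell\ge3$, since $|c|$ exceeds the top degree of $B_0$. Indices will be taken modulo $\ell$. Put
$$(\rho_0,\rho'_0)=(c,a),\qquad(\rho_i,\rho'_i)=(a,a')\quad\text{for }i\ne0.$$
Since $\sum_i(|\rho_i|-|\rho'_i|)=0$, there are odd integers $o_i$ with $o_{i+1}=o_i+|\rho_i|-|\rho'_i|$ for all $i$. Let $h_i=2^i$ for $0\le i<\ell$, and put $L=2^{\ell+2}$ and $M=6\ell L$. We add:
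$$
\begin{array}{llll}
\text{block}&\text{height}&\text{offset}&\text{differential}\\ \hline
q_i&2L+h_i&1&0\\
p_i&3L-h_i-h_{i+1}&o_i&0\\
x&M&1&0\\
z_i&M+5L-h_{i+1}&|\rho_i|+o_i+1&x(\rho_ip_iq_i+\rho'_ip_{i+1}q_{i+2})
\end{array}
$$
Both terms of $dz_i$ have degree $|z_i|+1$. The new closed generators $p_i$, $q_i$ and $x$ are again called auxiliary.

Let us check $(*)$. Note that $h_i\le L/8$. The $p_i$ and $q_i$ have pairwise distinct heights, between $2L$ and $3L$, whose total is less than $M$. So the only monomials with the height of $p_i$, $q_i$ or $x$ are $p_ib$, $q_ib$ or $xb$ respectively. This proves $(*)$ for these blocks.

A monomial with the height of $z_i$ contains exactly one factor among $x$ and the $z_j$. If this factor is $z_j$, the remaining factors have total height $h_{j+1}-h_{i+1}<2L$. So $j=i$, and the monomial is $z_ib$. If the factor is $x$, the remaining factors have total height $5L-h_{i+1}$. Two $q$'s have height less than $9L/2$, whereas two $p$'s, or any three of the $p$'s and $q$'s, have height greater than $5L$. So the monomial is $xp_jq_lb$ with
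$$h_j+h_{j+1}=h_l+h_{i+1}.$$
By uniqueness of binary expansions, $\{j,j+1\}=\{l,i+1\}$. Hence $(j,l)$ is $(i,i)$ or $(i+1,i+2)$. For the monomial to have the offset of $z_i$, we would need $|b|=|\rho_i|-1$ or $|b|=|\rho'_i|-1$ respectively. This is impossible because $a$, $a'$ and $c$ are isolated. So $(*)$ holds.

\smallskip
\emph{The union.} We alternate the two steps. Step I is applied for $j=1,2,\dots$ in turn. Step II is always applied to the auxiliary generator of least degree that has not yet been treated. Each step adds finitely many generators, all above the previous top degree. So every auxiliary generator is eventually treated, and the union $(A,d)$ is sparse and of finite type.

Let $f\in\Aut(A,d)$. It restricts to an automorphism of $B_0$, which must be the identity. It multiplies each one-dimensional block $kw$ by a scalar $\chi(w)$. Consider the instance of Step II that treats $c$. Since $f$ preserves the line spanned by $dz_i$,
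$$\chi(\rho_i)\chi(p_i)\chi(q_i)=\chi(\rho'_i)\chi(p_{i+1})\chi(q_{i+2}).$$
Multiplying over all $i$ and using $\chi(a)=\chi(a')=1$, we get $\chi(c)=1$. So $f$ fixes all the auxiliary generators.

Let $g_j\in\GL(F_j)$ be the action of $f$ on the copy of $F_j$. Then $g_0$ is the identity, and invariance of $d(Z_j)$ shows that $g_j$ extends $g_{j-1}$. Thus the $g_j$ define an element $g\in\GL(V)$ with $ge=e$. Invariance of $d(Y_j)$ gives $(g\otimes g)W_j=W_j$. Hence $f\mapsto g$ is an injective homomorphism $\Aut(A,d)\to\Aut(\T)$.

Conversely, any $g\in\Aut(\T)$ preserves each $F_j$. It therefore acts on the copies of the $F_j$, on the $Z_j$ and on the $Y_j$. Fixing all the other generators, we obtain an automorphism of $(A,d)$ that maps to $g$.
\end{proof}

\section{Proof of Theorem \ref{main} and related results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{real}]
If $A$ is of finite type, compatibility with the unit, the product and the differential defines a closed subgroup scheme of $\prod_m\GL(A^m)$. Its group of $k$-points is $\Aut(A,d)$. So $\Aut(A,d)$ lies in $\Cpro$, and it lies in $\Calg$ if $A$ is finite-dimensional. For the converse, combine Proposition \ref{tensor} with Theorem \ref{finite} in cases (a) and (c), and with Theorem \ref{tower} in case (b). The integer $n$ may be taken arbitrarily large.
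\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{real}, conditions i), ii) and iii) test $G$ and $H$ against the same class of groups, so they are equivalent. Suppose that $G$ and $H$ are in $\Cc$. Taking $K=H$ and $K=G$ in i) gives $G\le H$ and $H\le G$. Conversely, these two embeddings imply i). If $G$, say, is co-Hopfian, then the injective composite $G\to H\to G$ is surjective. So the embedding $H\to G$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Only ii) $\Rightarrow$ i) needs proof. By Proposition \ref{tensor}(c) and Theorem \ref{finite}, there are $(A,d)$ and $m$ such that $\Aut(A,d)=G$ and $Q^m(A)=Y_1$ is the regular representation $kG$. This module is cyclic. By ii), $H$ is isomorphic to a subgroup $H'$ of $G$ such that $kG$ is a cyclic $kH'$-module. The space of $H'$-coinvariants of $kG$ then has dimension at most one. But it has a basis indexed by the cosets of $H'$ in $G$. Hence $H'=G$.
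\end{proof}

\begin{proof}[Proof of Corollary \ref{spaces}]
A sparse algebra $(A,d)$ of finite type is the minimal model of a simply connected rational space $X$, which is elliptic if $A$ is finite-dimensional. The group $\E(X)$ is anti-isomorphic to the group of homotopy classes of automorphisms of $(A,d)$ \cite[\S17]{FHT}. Homotopic automorphisms have the same linear part \cite[\S12]{FHT}, so in a sparse algebra they are equal. Hence $\E(X)\cong\Aut(A,d)$. By Theorem \ref{real}, all the groups in the statement occur.

For the converse we use \cite[\S6]{Su}: the automorphisms of a finitely generated simply connected minimal algebra form an algebraic group, and those homotopic to the identity form a normal unipotent subgroup. The group of homotopy classes is then the group of rational points of the quotient. This settles the elliptic case.

It also applies to the Postnikov sections $X_j$ of a space $X$ of finite type. The maps $\E(X_{j+1})\to\E(X_j)$ are algebraic, since they are induced by restriction to a subalgebra. So $\varprojlim\E(X_j)$ is in $\Cpro$. By the Milnor exact sequence \cite[IX.3]{BK}, the map $\E(X)\to\varprojlim\E(X_j)$ is surjective, with kernel $\varprojlim^1\pi_1(\operatorname{Map}(X_j,X_j),\mathrm{id})$. This kernel vanishes, because the tower consists of finite-dimensional $\Q$-vector spaces. The last assertion follows from Examples \ref{ex:va} and \ref{ex:nva}.
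\end{proof}

\begin{remark}
The proofs of Proposition \ref{tensor}(a),(b) and of Theorems \ref{finite} and \ref{tower} are unchanged after extending scalars to any commutative $k$-algebra. So in cases (a) and (b) the automorphism group \emph{scheme} of the algebra constructed is $\bG$ itself.
\end{remark}

\begin{remark}
The theorem of \cite{CV} becomes false if only algebras of finite type are allowed. Tarski groups for two different primes satisfy its hypotheses and are not isomorphic. However, neither acts faithfully on a DGA of finite type, since a finitely generated subgroup of $\prod_m\GL(A^m)$ is residually finite.

On the other hand, condition i) of Theorem \ref{main} can determine a group that is neither in $\Cc$ nor co-Hopfian. Take $k=\Q$ and $G=F\times\Z^r$, with $F$ finite abelian. If $H$ acts faithfully on the same finite-dimensional DGA's as $G$, then $H$ embeds in both $F\times\Q^r$ and $F\times\Q^\times$. So $H$ is a finitely generated abelian group of rank at most $r$, whose torsion subgroup embeds in $F$. By symmetry, $H\cong G$.
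\end{remark}

\end{document}
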